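\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pH}{{}^p\mathcal{H}}
\newcommand{\pD}{{}^pD}
\newcommand{\ptau}{{}^p\tau}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathit{IH}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}

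\begin{document}

\title{\v{C}ech--de Rham numbers and projective embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We show that the de Rham cohomology of the local cohomology modules of an affine cone is not determined by the underlying projective variety, even if the latter is a normal threefold. We determine exactly which of the resulting \v{C}ech--de Rham numbers are independent of the embedding for arbitrary, for irreducible and for normal projective varieties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

This article answers a question raised by Reichelt, Walther and Zhang in \cite{RWZ}: to what extent are the \v{C}ech--de Rham numbers of an affine cone invariants of the underlying projective variety?

All varieties are complex, reduced and non-empty. They may be reducible, but normal varieties are assumed to be irreducible. Let $Y$ be a closed subvariety of $V=\C^N$. The local cohomology modules $H^b_Y\cO_V$ are holonomic $\mathcal{D}_V$-modules, and there is a spectral sequence
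\begin{equation}\label{eq:CdR}
E_2^{a,b}=H^a_{\dR}\bigl(H^b_Y\cO_V\bigr)\Longrightarrow H^{\dR}_{2N-a-b}(Y)
\end{equation}
converging to the de Rham (that is, Borel--Moore) homology of $Y$. By work of Switala \cite{Swi17} in the complete local case, and of Bridgland \cite{Bri20} in the affine case, it is independent of the embedding $Y\subseteq V$ up to a shift of indices.

\begin{dfn}[\cite{RWZ}]
The \emph{\v{C}ech--de Rham numbers} of $Y$ are
\[
\rho_{p,q}(Y)\coloneqq\dim_\C H^{N-p}_{\dR}\bigl(H^{N-q}_Y\cO_V\bigr),\qquad p,q\geq0.
\]
More generally, $\rho^r_{p,q}(Y)\coloneqq\dim_\C E_r^{N-p,N-q}$ for $r\geq2$.
\end{dfn}

Now let $X$ be a projective variety, embedded by a very ample line bundle $L$, and let $\hat X$ be its affine cone. The analogous question for the Lyubeznik numbers of $\hat X$ has a longer history. These are independent of $L$ in positive characteristic \cite{Zha11} and for smooth $X$ \cite{Swi15}. Reichelt, Saito and Walther \cite{RSW} found reducible complex varieties for which they depend on $L$, and Wang \cite{Wan20} found irreducible ones.

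For the \v{C}ech--de Rham numbers, it is shown in \cite{RWZ} that $\rho_{p,q}=0$ for $p>q$, and that neither $H^{\dR}_\bullet(\hat X)$ nor the $\rho_{p,q}(\hat X)$ with $p\geq2$ change when $L$ is replaced by a power. The latter result is Theorem~2.18 in the arXiv version of that paper. It is introduced there as a result on Veronese maps, but is worded as saying that these numbers are functions of $X$ alone. Our first example shows that it has to be read in the narrower sense.

We call $\rho_{p,q}$ \emph{intrinsic} on a class of projective varieties if, for each $X$ in the class, $\rho_{p,q}(\hat X)$ is the same for all projective embeddings of $X$. We use the same word for $\dim H_k^{\dR}$. Our results are as follows.

\begin{thm}[{see Corollary~\ref{cor:threefold}, Theorem~\ref{thm:intrinsic}, Theorem~\ref{thm:dependent} and Corollary~\ref{cor:homology}}]\label{thm:main}\leavevmode
\begin{enumerate}
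\item Let $X$ be the double cover of $\PP^1\times\PP^2$ given by
\[
w^2=(x_0y_0+x_1y_1)^4-(x_0y_1+x_1y_2)^4 .
\]
This is a normal threefold. If it is embedded by a very ample power of the pullback of $\cO(a,b)$, where $a,b>0$, then
\[
\bigl(\rho_{0,4},\ldots,\rho_{4,4}\bigr)(\hat X)=
\begin{cases}
(2,0,1,2,1)&\text{if }a\neq b,\\
(2,2,3,2,1)&\text{if }a=b.
\end{cases}
\]
\item The number $\rho_{p,q}$ is intrinsic
\begin{enumerate}
\item on all projective varieties if and only if $p\geq q$ or $q\leq2$;
\item on irreducible projective varieties if and only if $p\geq q-1$ or $q\leq2$;
\item on normal projective varieties if and only if $p\geq q-1$ or $q\leq3$.
\end{enumerate}
Whenever $\rho_{p,q}$ fails to be intrinsic on one of these classes, so does $\rho^r_{p,q}$ for every $r\geq2$.
\item The dimension of $H_k^{\dR}$ is intrinsic on all, or on irreducible, projective varieties if and only if $k\leq2$. It is intrinsic on normal ones if and only if $k\leq3$.
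\end{enumerate}
\end{thm}

We also prove that all $\rho^r_{p,q}(\hat X)$, including those with $p\leq1$ or $r>2$, are invariant under Veronese maps (Corollary~\ref{cor:ray}). Moreover, all $\rho_{p,q}$ are intrinsic on irreducible varieties with isolated singularities (Proposition~\ref{prop:isolated}). Hence both the dimension of the threefold above and the dimension of its singular locus are minimal among normal examples.

\medskip

The paper is organized as follows. In Section~\ref{sec:lefschetz} we express the \v{C}ech--de Rham numbers through the action of $c_1(L)$ on the cohomology of the perverse truncations of $\Q_X$. For $p\geq2$ this is the Thom--Gysin method of \cite{RSW,RWZ}; the rows $p=0,1$ need a further argument. Section~\ref{sec:intrinsic} contains the independence statements. In Section~\ref{sec:covers} we treat the remaining entries with $p\geq2$ by means of double covers. As in \cite{RSW}, the dependence on $L$ comes from an open subvariety on which some, but not all, ample classes vanish. In Section~\ref{sec:contract} we construct examples for $p=0,1$ by contracting subvarieties of complete intersections, and complete the proof of Theorem~\ref{thm:main}.

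\section{Local cohomology of cones and the Lefschetz operator}\label{sec:lefschetz}

We work with algebraically constructible complexes of $\Q$-vector spaces. The symbols $D^{\geq k}$, $\tau$, $\cH^k$ refer to the standard $t$-structure, and $\pD^{\geq k}$, $\ptau$, $\pH^k$ to the perverse one \cite{BBD}. For a projective variety $X$ of dimension $n$ we put
\[
K_m\coloneqq\ptau_{\geq m}\Q_X,\qquad F_m\coloneqq\pH^m\Q_X .
\]
Thus $K_0=\Q_X$, $K_{n+1}=0$, and there are distinguished triangles
\begin{equation}\label{eq:trunc}
F_m[-m]\longrightarrow K_m\longrightarrow K_{m+1}\overset{+1}{\longrightarrow}.
\end{equation}
Let $\ell\in H^2(X,\Q)$ be the class of an ample line bundle. For a complex $K$ on $X$, set
\[
C_\ell\coloneqq\cone\bigl(\ell\colon\Q_X[-2]\to\Q_X\bigr),\qquad H^k_\ell(K)\coloneqq H^k(X,K\otimes C_\ell).
\]
We abbreviate $H^k(X,K)$ to $H^k(K)$. There is a Thom--Gysin sequence
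\begin{equation}\label{eq:gysin}
H^{k-2}(K)\overset{\ell}{\longrightarrow}H^k(K)\longrightarrow H^k_\ell(K)\longrightarrow H^{k-1}(K)\overset{\ell}{\longrightarrow}H^{k+1}(K),
\end{equation}
functorial in $K$. In particular, $\dim H^k_\ell(K)$ depends on $\ell$ only through the ranks of $\ell$ on $H^{k-2}(K)$ and on $H^{k-1}(K)$.

Suppose that $X$ is embedded by $L$ and that $\ell=c_1(L)$. Let $i\colon\{0\}\to\hat X$ be the vertex, and let $\pi\colon U=\hat X\setminus\{0\}\to X$ be the projection. This is a $\C^*$-bundle with $R\pi_*\Q_U\cong C_\ell$, so that $H^k(U,\pi^*K)=H^k_\ell(K)$. Put
\[
T_q\coloneqq\ptau_{\geq q}\Q_{\hat X},\qquad P_q\coloneqq\pH^q\Q_{\hat X}.
\]
Since $\pi^*[1]$ is $t$-exact, we have $T_q|_U=\pi^*K_{q-1}$ and $P_q|_U=\pi^*F_{q-1}[1]$. Since $\hat X$ has no isolated points, $P_0=0$ and $T_1=\Q_{\hat X}$.

Under the Riemann--Hilbert correspondence, $H^{N-q}_{\hat X}\cO_V$ corresponds to the Verdier dual of $P_q\otimes\C$, see the proof of \cite[Proposition~2.1]{RWZ}. Hence $\rho_{p,q}(\hat X)=\dim H^p_c(\hat X,P_q)$. The complexes $T_q$ and $P_q$ are conic, and on conic complexes one has $R\Gamma_c(\hat X,-)=i^!$ and $R\Gamma(\hat X,-)=i^*$ by \cite[Proposition~3.7.5]{KS}. Therefore
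\begin{equation}\label{eq:costalk}
\rho_{p,q}(\hat X)=\dim H^p(i^!P_q),\qquad \dim H_k^{\dR}(\hat X)=\dim H^k(i^!T_1).
\end{equation}

\begin{prop}\label{prop:formula}
We have $\rho_{p,0}(\hat X)=0$, and for $m\geq0$,
\[
\rho_{p,m+1}(\hat X)=
\begin{cases}
\dim H^m_\ell(K_m)-\delta_{m,0}&\text{if }p=0,\\
\dim\coker\bigl(H^m_\ell(K_{m+1})\to H^1_\ell(F_m)\bigr)&\text{if }p=1,\\
\dim H^p_\ell(F_m)&\text{if }p\geq2,
\end{cases}
\]
where the map in the second line is the connecting map of \eqref{eq:trunc}. Moreover, $\dim H^{\dR}_k(\hat X)=\dim H^{k-1}_\ell(\Q_X)-\delta_{k,1}$.
\end{prop}

\begin{proof}
For a conic complex $T$ there is a triangle $i^!T\to i^*T\to R\Gamma(U,T)\overset{+1}{\to}$. As $i^*P_q\in D^{\leq0}$, it gives
\[
H^p(i^!P_q)=H^{p-1}(U,P_q)=H^p_\ell(F_{q-1})\qquad\text{for }p\geq2.
\]

Now let $q\geq1$. The complex $i^*\,\ptau_{<q}\Q_{\hat X}$ lies in $D^{\leq q-1}$, and $i^*\Q_{\hat X}=\Q$. Hence $H^k(i^*T_q)=0$ for $k\geq\max(1,q-1)$. On the other hand, $i^!T_q\in D^{\geq q}$. It follows that
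\begin{equation}\label{eq:tower}
H^k(i^!T_q)=
\begin{cases}
0&\text{if }k<q,\\
H^{k-1}_\ell(K_{q-1})&\text{if }k\geq\max(2,q),\\
H^0_\ell(\Q_X)/\Q&\text{if }k=q=1.
\end{cases}
\end{equation}
These identifications are compatible with the maps $T_q\to T_{q+1}$. For $q=1$ they give the last assertion. The triangle $P_q[-q]\to T_q\to T_{q+1}\overset{+1}{\to}$ now yields
\[
H^0(i^!P_q)=H^q(i^!T_q),\qquad H^1(i^!P_q)=\ker\bigl(H^q_\ell(K_{q-1})\to H^q_\ell(K_q)\bigr).
\]
By \eqref{eq:trunc}, the kernel on the right is the cokernel in the statement, with $m=q-1$.
\end{proof}

\begin{cor}\label{cor:ray}
All numbers $\rho^r_{p,q}(\hat X)$ depend only on $X$ and on the ray $\Q_{>0}\cdot\ell$.
\end{cor}

\begin{proof}
The spectral sequence \eqref{eq:CdR} is dual to the complexification of the spectral sequence of the finite tower $(i^!T_q)_q$. The dimensions of the terms of the latter are determined by the ranks of the maps $H^k(i^!T_q)\to H^k(i^!T_{q'})$ for $q\leq q'$. By \eqref{eq:tower}, these depend only on the isomorphism class of $C_\ell$.
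\end{proof}

We may therefore write $\rho^r_{p,q}(X,\ell)$ for any ample class $\ell$, meaning the value for an embedding by a very ample multiple. We record three further consequences of Proposition~\ref{prop:formula}.

\begin{lem}\label{lem:ranks}
The number $\rho_{p,m+1}(X,\ell)$ depends on $\ell$ only through the ranks of $\ell$ on the following groups:
\begin{enumerate}
\item if $p\geq2$, the groups $H^{p-2}(F_m)$ and $H^{p-1}(F_m)$;
\item if $p\leq1$, the groups $H^k(K_m)$ and $H^k(K_{m+1})$ with $k\leq m-1$, and $H^k(F_m)$ with $k\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p\neq1$ this follows from \eqref{eq:gysin}. For $p=1$, cut off the long exact sequence of \eqref{eq:trunc} at the cokernel in Proposition~\ref{prop:formula}. This writes $\rho_{1,m+1}$ as an alternating sum of the dimensions of $H^k_\ell(K_m)$ and $H^k_\ell(K_{m+1})$ for $k\leq m$, and of $H^k_\ell(F_m)$ for $k\leq1$. Now apply \eqref{eq:gysin}.
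\end{proof}

\begin{lem}\label{lem:pages}
Suppose that $\Q_X\in\pD^{\geq m}$. Then $\rho^r_{p,m+1}=\rho_{p,m+1}$ for $p\leq1$ and all $r\geq2$. If $m=n\geq1$, then \eqref{eq:CdR} degenerates at $E_2$, and
\begin{equation}\label{eq:lci}
\rho_{p,n+1}(X,\ell)=\dim H^{n+p}_\ell(\Q_X)\qquad\text{for all }p\geq0.
\end{equation}
\end{lem}

\begin{proof}
The differential $d_r$ goes from the position $(p,q)$ to $(p-r,q+r-1)$. If it is non-zero, then $p\geq2$, so $F_{q-1}\neq0$ and $q\geq m+1$. Its target thus lies in a column of index at least $m+2$. This proves the statements on the higher pages. If $m=n$, then $K_n=\Q_X$, $F_n=\Q_X[n]$ and $K_{n+1}=0$, which gives \eqref{eq:lci}.
\end{proof}

\begin{lem}\label{lem:product}
Let $\Gamma$ be a smooth connected projective curve of genus $g$, and let $\gamma$ denote the class of a point on a curve. For $q\geq2$ and all $p,k$ we have
\begin{align*}
\rho_{p,q+1}(X\times\Gamma,\ell+\gamma)&=2g\,\rho_{p,q}(X,\ell)+\rho_{p,q+1}(X\times\PP^1,\ell+\gamma),\\
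\dim H^{k+1}_{\ell+\gamma}(\Q_{X\times\Gamma})&=2g\dim H^k_\ell(\Q_X)+\dim H^{k+1}_{\ell+\gamma}(\Q_{X\times\PP^1}).
\end{align*}
\end{lem}

\begin{proof}
Let $\mathrm{pr}\colon X\times\Gamma\to X$ be the projection. The triangle \eqref{eq:trunc} for $X\times\Gamma$ and $m+1$ is the pullback of the one for $X$ and $m$. The complex $R\mathrm{pr}_*C_{\ell+\gamma}$ is the cone of $\ell+\gamma$ acting on $\bigoplus_j\Q_X\otimes H^j(\Gamma)[-j]$. Since $\gamma$ annihilates $H^1(\Gamma)$,
\[
R\mathrm{pr}_*C_{\ell+\gamma}\cong C_\ell[-1]^{\oplus2g}\oplus C',
\]
where $C'$ comes from $H^0(\Gamma)\oplus H^2(\Gamma)$ and is the same for all $g$. The claim follows from the projection formula and Proposition~\ref{prop:formula}.
\end{proof}

\section{Independence of the embedding}\label{sec:intrinsic}

In this section we compare the complexes $K_m$ with intersection complexes. For irreducible $X$ of dimension $n$, put $\cI_X\coloneqq\IC_X[-n]$, so that $H^k(\cI_X)=\IH^k(X)$. Define $R$ by the triangle
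\begin{equation}\label{eq:R}
R\longrightarrow\Q_X\longrightarrow\cI_X\overset{+1}{\longrightarrow}.
\end{equation}
We have $\cI_X\in D^{\geq0}$. The map $\Q_X\to\cH^0\cI_X$ is injective, and it is bijective if $X$ is normal. Thus $R\in D^{\geq1}$, and $R\in D^{\geq2}$ if $X$ is normal. Since $\cI_X\in\pD^{\geq n}$, we also have $\ptau_{<n}R=\ptau_{<n}\Q_X$.

By the hard Lefschetz theorem \cite[6.2.10]{BBD}, the map $\ell\colon\IH^k(X)\to\IH^{k+2}(X)$ is injective for $k\leq n-1$ and surjective for $k\geq n-1$. We shall also use that a perverse sheaf $F$ satisfies $H^k(F)=0$ for $|k|>\dim\supp F$.

\begin{prop}\label{prop:isolated}
Let $X$ be irreducible, and a rational homology manifold outside a finite set. Then all $\rho_{p,q}(X,\ell)$ are independent of $\ell$.
\end{prop}

\begin{proof}
We may assume $n\geq1$. The complex $R$ has finite support, and it lies in $D^{\leq n}$ because $\cI_X\in D^{\leq n-1}$. For $m\leq n$ there is a triangle
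\[
\tau_{\geq m}R\longrightarrow K_m\longrightarrow\cI_X\overset{+1}{\longrightarrow},
\]
and $\ell$ acts by zero on its first term. So $\ell$ annihilates the kernel of $H^k(K_m)\to\IH^k(X)$. For $k<n$, hard Lefschetz shows that this kernel is the whole kernel of $\ell$ on $H^k(K_m)$. For $k\geq n$, the map $H^k(K_m)\to\IH^k(X)$ is surjective and $H^{k+2}(K_m)=\IH^{k+2}(X)$, so $\ell$ is surjective.

In both cases the rank of $\ell$ on $H^k(K_m)$ is independent of $\ell$. Finally, $F_n=K_n[n]$, and $F_m$ has finite support for $m<n$. We conclude by Lemma~\ref{lem:ranks}.
\end{proof}

For arbitrary singularities we need two facts about the relation between the two $t$-structures. A set of negative dimension is understood to be empty.

\begin{lem}\label{lem:support}
We have $\dim\supp F_m\leq m$. If $X$ is irreducible and $m<n$, then $\dim\supp F_m\leq m-1$. If $X$ is normal and $m<n$, then $\dim\supp F_m\leq m-2$.
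\end{lem}

\begin{proof}
It suffices to show that $\dim\supp\pH^mK\leq m-s$ for $K\in D^{\geq s}$, and to apply this to $\Q_X$ and to $R$. Suppose that the support has dimension $e\geq0$. Let $\iota\colon X'\to X$ be a general linear section of codimension $e$. It is transversal to a Whitney stratification adapted to $K$, so
\[
\pH^{m-e}(\iota^*K)=\iota^*(\pH^mK)[-e].
\]
This is non-zero, as $X'$ meets the support. But $\iota^*K\in D^{\geq s}\subseteq\pD^{\geq s}$, so $m-e\geq s$.
\end{proof}

\begin{lem}\label{lem:injective}\leavevmode
\begin{enumerate}
\item For any $X$, we have $H^k(K_2)=0$ for $k<0$, and $\ell$ is injective on $H^0(K_2)$.
\item If $X$ is normal and $n\geq3$, then $\ell$ is injective on $H^k(K_2)$ and on $H^k(K_3)$ for $k\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following observation. If $R'\in\pD^{\geq2}$ and $\tau_{\leq t}R'\in\pD^{\leq1}$, then the canonical map $\tau_{\leq t}R'\to R'$ is zero, and hence $R'\in D^{\geq t+1}$.

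(1) Let $\cI$ be the sum of the $\cI_{X_j}$ over the irreducible components $X_j$ of dimension at least two. As $\cI\in\pD^{\geq2}$, the map $\Q_X\to\cI$ factors through $K_2$. The fiber $R'$ of $K_2\to\cI$ lies in $\pD^{\geq2}$.

The set $Z=\supp F_0\cup\supp F_1$ has dimension at most one and contains the remaining components of $X$. Outside $Z$ we have $K_2=\Q_X$, and $\Q_X\to\cH^0\cI$ is injective there. So $\tau_{\leq0}R'$ is supported on $Z$, and therefore lies in $\pD^{\leq1}$. By the observation, $R'\in D^{\geq1}$. Hence $H^k(K_2)$ embeds into $\bigoplus_j\IH^k(X_j)$ for $k\leq0$, and the claim follows from hard Lefschetz.

(2) By Lemma~\ref{lem:support}, $F_0=F_1=0$ and $F_2$ has finite support. For $m\in\{2,3\}$, the fiber $R'$ of $K_m\to\cI_X$ therefore lies in $\pD^{\geq2}$ and agrees with $R\in D^{\geq2}$ outside a finite set. The observation, with $t=1$, gives $R'\in D^{\geq2}$. Hence $H^k(K_m)$ embeds into $\IH^k(X)$ for $k\leq1$, and we conclude as before.
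\end{proof}

\begin{thm}\label{thm:intrinsic}
The number $\rho_{p,q}(X,\ell)$ is independent of $\ell$ in each of the following cases:
\begin{enumerate}
\item $q\leq2$;
\item $p\geq q$;
\item $X$ is irreducible and $p=q-1$;
\item $X$ is normal and $q=3$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $q=m+1\geq1$, and we check that the ranks in Lemma~\ref{lem:ranks} are constant.

First let $p\geq2$. If $p\geq m+1$, the targets $H^p(F_m)$ and $H^{p+1}(F_m)$ of the two maps vanish by Lemma~\ref{lem:support}. Suppose that $X$ is irreducible and $p=m$. Only the map $\ell\colon H^{m-2}(F_m)\to H^m(F_m)$ has to be considered. For $m\neq n$ its target is zero, again by Lemma~\ref{lem:support}. For $m=n$ the target is a quotient of $H^{2n}(X)=\Q\cdot\ell^n$, so the map is surjective. This settles all four cases when $p\geq2$.

Now let $p\leq1$. Then either $m\leq1$, or $X$ is normal and $m=2$. Let $X'$ be the complement of the isolated points of $X$. Then $K_0=\Q_X$, $K_1=\Q_{X'}$, and $F_0$ has finite support. So for $m=0$ all relevant ranks are zero.

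Let $m=1$. The class $\ell$ is injective on $H^0(K_1)=H^0(X')$, and $K_2$ is covered by Lemma~\ref{lem:injective}(1). For $F_1$, the only map that can be non-zero is $H^{-1}(F_1)\to H^1(F_1)$. Since $H^{-1}(K_2)=0$, the group $H^{-1}(F_1)$ embeds into $H^0(K_1)$. Hence $\ell$ is injective on it.

Finally, let $X$ be normal and $m=2$. If $n\leq2$, apply Proposition~\ref{prop:isolated}. If $n\geq3$, then $F_2$ has finite support, and Lemma~\ref{lem:injective}(2) applies.
\end{proof}

\section{Double covers}\label{sec:covers}

Throughout this section, $B=\PP^1\times\PP^{n-1}$, with coordinates $x_0,x_1$ and $y_0,\ldots,y_{n-1}$. For $a,b>0$ we write $\ell_{a,b}$ for the class of $\cO(a,b)$ and for its pullbacks. We consider double covers $X\to B$ defined by one equation in the total space of a line bundle. They are local complete intersections, so $\Q_X[n]$ is perverse by \cite[Theorem~5.1.20]{Dim04}, and Lemma~\ref{lem:pages} applies with $m=n$. The covering involution gives a decomposition
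\[
H^\bullet(X)=H^\bullet(B)\oplus H^\bullet(X)^-
\]
that is preserved by the ample classes $\ell_{a,b}$.

\begin{lem}\label{lem:open}
Let $D$ be a smooth connected projective variety of dimension $d$, let $Z\subseteq D$ be a smooth connected divisor, and let $\ell\in H^2(D)$. The map
\[
\ell\colon H_c^{2d-2}(D\setminus Z)\longrightarrow H_c^{2d}(D\setminus Z)=\Q
\]
is zero if and only if $\ell\in\Q\cdot[Z]$.
\end{lem}

\begin{proof}
It is Poincar\'e dual to $\ell\colon H^0(D\setminus Z)\to H^2(D\setminus Z)$, and the kernel of $H^2(D)\to H^2(D\setminus Z)$ is spanned by $[Z]$.
\end{proof}

We begin with the reducible examples.

\begin{prop}\label{prop:reducible}
Let $n\geq2$, let $s=x_0y_0+x_1y_1$, and let $X$ be given by $w^2=s^2$ in the total space of $\cO(1,1)$. Then $\rho_{n,n+1}(X,\ell_{1,1})=\rho_{n,n+1}(X,\ell_{1,2})+1$.
\end{prop}

\begin{proof}
The variety $X$ consists of two copies of $B$ meeting along the smooth connected divisor $Z=\{s=0\}$. So $H^\bullet(X)^-=H_c^\bullet(B\setminus Z)$. By \eqref{eq:lci} and \eqref{eq:gysin},
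\[
\rho_{n,n+1}(X,\ell)=\dim H^{2n-1}(X)+\dim\coker\bigl(\ell\colon H^{2n-2}(X)\to H^{2n}(X)\bigr).
\]
The summand $H^\bullet(B)$ does not contribute to the cokernel. By Lemma~\ref{lem:open}, the other summand contributes $1$ for $\ell_{1,1}$ and $0$ for $\ell_{1,2}$.
\end{proof}

To obtain normal examples, we let the open variety of Lemma~\ref{lem:open} move in a pencil whose base locus is its boundary. Let $n\geq3$ and
\[
s=x_0y_0+x_1y_1,\qquad t=x_0y_1+x_1y_2 .
\]
For each $x\in\PP^1$, these are linearly independent linear forms in $y$. Hence every member of the pencil spanned by $s$ and $t$ is a $\PP^{n-2}$-bundle over $\PP^1$. Any two members meet transversally in the base locus $Z$, which is a $\PP^{n-3}$-bundle over $\PP^1$. Let $X$ be the double cover
\begin{equation}\label{eq:cover}
w^2=s^4-t^4
\end{equation}
in the total space of $\cO(2,2)$. Its branch divisor is reduced and is smooth outside $Z$. So $X$ is an irreducible hypersurface that is regular in codimension one, and hence normal.

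\begin{prop}\label{prop:normal}
Let $X$ be given by \eqref{eq:cover}, and let $D$ be a member of the pencil. There are isomorphisms
\[
H^{k+1}(X)^-\cong H_c^k(D\setminus Z)^{\oplus2}
\]
compatible with the action of $H^2(B)$. The map $\ell_{a,b}\colon H^{2n-3}(X)\to H^{2n-1}(X)$ has rank $0$ if $a=b$ and rank $2$ otherwise. In particular,
\[
\rho_{n-1,n+1}(X,\ell_{1,1})=\rho_{n-1,n+1}(X,\ell_{1,2})+2 .
\]
\end{prop}

\begin{proof}
Let $\varphi=(s:t)\colon B\setminus Z\to\PP^1$. Both the blow-up of $B$ along $Z$ and its exceptional divisor $Z\times\PP^1$ are smooth and proper over $\PP^1$. So $\varphi$ is a topological fiber bundle, and $R^k\varphi_!\Q$ is the constant sheaf with stalk $H_c^k(D\setminus Z)$.

Let $\Gamma\to\PP^1$ be the double cover branched at the four zeros of $s^4-t^4$, and let $\mathcal{L}$ be the anti-invariant part of the direct image of $\Q_\Gamma$. Since $\Gamma$ has genus one, the only non-zero cohomology group of $\mathcal{L}$ is $H^1(\PP^1,\mathcal{L})\cong\Q^2$. Over $B\setminus Z$, the cover $X\to B$ is the pullback of $\Gamma\to\PP^1$, and over $Z$ it is bijective. Base change and the projection formula give
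\[
H^\bullet(X)^-=H^\bullet(\PP^1,R\varphi_!\Q\otimes\mathcal{L}).
\]
The Leray spectral sequence for the right hand side has only one non-zero column. Therefore
\[
H^{k+1}(X)^-\cong H^1(\PP^1,\mathcal{L})\otimes H_c^k(D\setminus Z).
\]
A class in $H^2(B)$ acts through a morphism $R\varphi_!\Q\to R\varphi_!\Q[2]$, which induces the cup product on stalks. So these isomorphisms are compatible with its action.

The variety $B$ has no odd cohomology. As $\dim D\geq2$, the restriction $H^2(B)\to H^2(D)$ is injective by the Lefschetz hyperplane theorem. It sends $\ell_{1,1}$ to $[Z]$. The statement on the rank now follows from Lemma~\ref{lem:open}. Finally, $\rho_{n-1,n+1}(X,\ell)$ is the sum of the dimensions of the cokernel of this map and of the kernel of the surjection $\ell\colon H^{2n-2}(X)\to H^{2n}(X)$.
\end{proof}

\begin{cor}\label{cor:threefold}
Let $X$ be given by \eqref{eq:cover} with $n=3$. Put $\varepsilon=1$ if $a=b$ and $\varepsilon=0$ otherwise. Then, for all $r\geq2$,
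\[
\bigl(\rho^r_{p,q}(X,\ell_{a,b})\bigr)_{0\leq p,q\leq4}=
\begin{pmatrix}
0&0&0&1&2\\
0&0&0&0&2\varepsilon\\
0&0&0&0&1+2\varepsilon\\
0&0&0&0&2\\
0&0&0&0&1
\end{pmatrix}.
\]
\end{cor}

\begin{proof}
Here $D$ is a $\PP^1$-bundle over $\PP^1$, and $Z\cong\PP^1$. So $H^k_c(D\setminus Z)$ has dimension one for $k=2,4$ and vanishes otherwise. Thus $H^\bullet(X)^-$ has dimension two in degrees $3$ and $5$, and is zero in other degrees. By \eqref{eq:gysin} and Proposition~\ref{prop:normal}, it contributes $2,2\varepsilon,2\varepsilon,2$ to $\dim H^k_\ell(\Q_X)$ for $k=3,4,5,6$. By hard Lefschetz, $H^\bullet(B)$ contributes $1$ for $k=0,2,5,7$.

The last column now follows from \eqref{eq:lci}. The other columns follow from Proposition~\ref{prop:formula}, since $K_m=\Q_X$ and $F_m=0$ for $m\leq2$. The spectral sequence degenerates by Lemma~\ref{lem:pages}.
\end{proof}

\section{Contractions and the first two rows}\label{sec:contract}

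It remains to find examples for $p=0,1$, with $q=3$ in the irreducible case and $q=4$ in the normal case. We construct varieties whose lowest non-zero $F_m$ is the constant perverse sheaf on a pair of lines, and for which the connecting map in Proposition~\ref{prop:formula} varies with $\ell$.

In this section
\[
B=\PP^1\times\PP^1,\qquad S=(\PP^1\times\{0\})\cup(\{0\}\times\PP^1)\subseteq B.
\]
The complex $\Q_S[1]$ is perverse, $H^1(S)=0$, and we identify $H^2(S)$ with $\Q^2$ so that $\cO(a,b)$ has class $(a,b)$.

Let $E\subseteq S\times\PP^e$, where $e\geq3$, be a closed subvariety such that the projection $f\colon E\to S$ is surjective with fibers of dimension at most one. Fix $c\geq e+5$, and let $W\to\PP^e$ be the bundle of lines in $\cO\oplus\cO(-1)^{\oplus c}$. The tautological inclusion $\cO(-1)\subseteq\cO^{e+1}$ gives a morphism $W\to\PP^{(e+1)c}$. It contracts the section $\PP(\cO)\cong\PP^e$ to a point $o$, and all its other non-empty fibers are points. We thus have
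\[
E\subseteq B\times\PP^e\subseteq T\coloneqq B\times W\overset{\psi}{\longrightarrow}B\times\PP^{(e+1)c}.
\]
Let $h$ and $\xi$ denote the hyperplane classes of $\PP^e$ and $\PP^{(e+1)c}$, as well as their pullbacks.

\begin{lem}\label{lem:bertini}
There is a smooth connected closed subvariety $M\subseteq T$ of dimension $c-1$ such that $M\cap(B\times\PP^e)=E$ as sets, and such that $H^k(T)\to H^k(M)$ is bijective for $k\leq4$.
\end{lem}

\begin{proof}
Choose a very ample line bundle on $T$ whose tensor product with the ideal sheaf of $E$ is globally generated. Let $M$ be the zero scheme of $e+3$ general sections of this tensor product. Away from $E$ the linear system has no base points. So $M\setminus E$ is smooth of dimension $c-1$, and it misses $B\times\PP^e$, which has dimension $e+2$.

At a point of $E$, the differentials of the sections span a space that contains the conormal space of $B\times\PP^e$, and so has dimension at least $c$. The $(e+3)$-tuples of sections with dependent differentials at this point therefore have codimension at least $c-e-2>2\geq\dim E$. Hence $M$ is also smooth of dimension $c-1$ along $E$.

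Finally, the smooth variety $T\setminus M$ is a union of $e+3$ affine open sets. So its cohomology vanishes in degrees above $\dim T+e+2$, and $H_c^k(T\setminus M)=0$ for $k<c$ by Poincar\'e duality. This gives the last assertion, and in particular the connectedness of $M$.
\end{proof}

Put $X=\psi(M)$, and let $\mu\colon M\to X$ be the induced map. The variety $X$ is irreducible and contains $S=S\times\{o\}$. Over $S$ the map $\mu$ agrees with $f$, and elsewhere it is bijective. By proper base change, there is a triangle
\begin{equation}\label{eq:contract}
G\longrightarrow\Q_X\longrightarrow R\mu_*\Q_M\overset{+1}{\longrightarrow},\qquad G=\cone(\Q_S\to Rf_*\Q_E)[-1].
\end{equation}
Since the fibers of $\mu$ have dimension at most one, \cite[4.2.4]{BBD} gives $R\mu_*\Q_M\in\pD^{\geq c-2}\subseteq\pD^{\geq5}$.

On $X$ we consider the ample classes $\ell=c_1(\cO(a,b))+\xi$ with $a,b>0$. They restrict to $(a,b)$ on $S$. Now $H^\bullet(T)$ is free over $H^\bullet(B\times\PP^e)$ with basis $1,\xi,\ldots,\xi^c$. Hence $H^1(M)=H^3(M)=0$, and $\ell$ is injective on $H^0(M)$ and $H^2(M)$. From \eqref{eq:gysin} we obtain
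\begin{equation}\label{eq:values}
\begin{aligned}
H^1_\ell(\Q_S)&=0,&\qquad H^2_\ell(\Q_S)&=\Q^2/\Q\cdot(a,b),\\
H^2_\ell(R\mu_*\Q_M)&=H^2(M)/\Q\cdot\ell,&H^3_\ell(R\mu_*\Q_M)&=0.
\end{aligned}
\end{equation}

In both examples below there is an $m\geq2$ with $K_m=\Q_X$ and $F_m=\Q_S[1]$. In this situation, \eqref{eq:trunc}, \eqref{eq:values} and Proposition~\ref{prop:formula} show that
\begin{equation}\label{eq:kercoker}
\rho_{0,m+1}(X,\ell)=\dim\ker\partial,\qquad\rho_{1,m+1}(X,\ell)=\dim\coker\partial,
\end{equation}
where
\[
\partial\colon H^m_\ell(K_{m+1})\longrightarrow\Q^2/\Q\cdot(a,b)
\]
is the connecting map. We shall see that the source of $\partial$ has constant dimension, and that the image of $\partial$ is spanned by the class of $(1,1)$. Consequently, both numbers in \eqref{eq:kercoker} are larger by one for $a=b$ than for $a\neq b$.

\begin{prop}\label{prop:row-irr}
There is an irreducible projective variety $X$ with $\Q_X\in\pD^{\geq2}$ for which $\rho_{0,3}(X,\ell)$ and $\rho_{1,3}(X,\ell)$ both depend on $\ell$.
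\end{prop}

\begin{proof}
Take $e=3$. Let $E$ be the disjoint union of the graph of the Segre embedding $S\subseteq B\to\PP^3$ and of $S\times\{v\}$, where $v$ is a point outside the Segre quadric. Then $G=\Q_S[-1]$. By \eqref{eq:contract},
\[
K_2=\Q_X,\qquad F_2=\Q_S[1],\qquad K_3=R\mu_*\Q_M .
\]
The source of $\partial$ is $H^2(M)/\Q\cdot\ell$, which has dimension three. The map $\partial$ is induced by the difference of the restrictions from $M$ to the two copies of $S$. This difference vanishes on $H^2(B)$ and on $\xi$, and it sends $h$ to $\pm(1,1)$.
\end{proof}

\begin{prop}\label{prop:row-normal}
There is a normal projective variety $X$ with $\Q_X\in\pD^{\geq3}$ for which $\rho_{0,4}(X,\ell)$ and $\rho_{1,4}(X,\ell)$ both depend on $\ell$.
\end{prop}

\begin{proof}
Put $\cN_0=\cN_1=\cO_S$ and $\cN_2=\cO(1,1)|_S$, with indices taken modulo $3$. Inside the bundle of lines $\PP(\cN_0\oplus\cN_1\oplus\cN_2)$, let
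\[
E=E_0\cup E_1\cup E_2,\qquad E_j=\PP(\cN_{j-1}\oplus\cN_{j+1}).
\]
This is a bundle of triangles over $S$. We embed it into some $S\times\PP^e$ and form $X$ as above.

All fibers of $\mu$ are connected, and $\mu$ factors through a surjection onto the normalization of $X$. So the normalization map is a finite homeomorphism. By Proposition~\ref{prop:formula}, passing to the normalization and pulling back $\ell$ does not change the numbers $\rho_{p,q}$. It therefore suffices to compute them on $X$.

Let $S_j=\PP(\cN_j)$, and consider the exact sequence
\[
0\longrightarrow\Q_E\longrightarrow\bigoplus_j\Q_{E_j}\longrightarrow\bigoplus_j\Q_{S_j}\longrightarrow0,\qquad(u_j)_j\longmapsto\bigl((u_{j+1}-u_{j-1})|_{S_j}\bigr)_j .
\]
The classes $1$ and $\zeta=c_1(\cO(1))$ split $Rf_*\Q_{E_j}$ as $\Q_S\oplus\Q_S[-2]$, and $\zeta|_{S_j}=-c_1(\cN_j)$. Thus $Rf_*\Q_E$ is the fiber of a map $\Q_S^3\oplus\Q_S^3[-2]\to\Q_S^3$. Its first component has kernel $\Q_S$, and the cokernel of this component is identified with $\Q_S$ by summation. We obtain a triangle
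\[
\Q_S[-2]\longrightarrow G\longrightarrow\Q_S^3[-3]\overset{\kappa}{\longrightarrow}\Q_S[-1].
\]
Up to sign, the components of $\kappa$ are the classes $c_1(\cN_{j+1})-c_1(\cN_{j-1})\in H^2(S)$. They span $\Q\cdot(1,1)$.

It follows from \eqref{eq:contract} that $K_3=\Q_X$ and $F_3=\Q_S[1]$. The octahedral axiom gives a triangle
\[
\Q_S^3[-3]\longrightarrow K_4\longrightarrow R\mu_*\Q_M\overset{+1}{\longrightarrow}
\]
such that the composite $\Q_S^3[-3]\to K_4\to F_3[-2]$ is $\pm\kappa$. By \eqref{eq:values}, $H^3_\ell(K_4)$ is the cokernel of the connecting map $H^2(M)\to\Q^3$ of this triangle, and this map does not involve $\ell$. Moreover, the image of $\partial$ is spanned by the components of $\kappa$, that is, by the class of $(1,1)$.
\end{proof}

Taking products with curves, we now reach all positions not covered by Theorem~\ref{thm:intrinsic}.

\begin{thm}\label{thm:dependent}
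In each of the following cases there is a projective variety $X$ of the stated kind, with ample classes $\ell$ and $\ell'$, such that $\rho^r_{p,q}(X,\ell)\neq\rho^r_{p,q}(X,\ell')$ for all $r\geq2$:
\begin{enumerate}
\item $q\geq3$ and $0\leq p\leq q-1$;
\item $q\geq3$ and $0\leq p\leq q-2$, with $X$ irreducible;
\item $q\geq4$ and $0\leq p\leq q-2$, with $X$ normal.
\end{enumerate}
\end{thm}

\begin{proof}
First let $r=2$. Suppose that $\rho_{p,q}(X,\ell)\neq\rho_{p,q}(X,\ell')$. By Lemma~\ref{lem:product},
\[
\rho_{p,q+1}(X\times\Gamma,\ell+\gamma)\neq\rho_{p,q+1}(X\times\Gamma,\ell'+\gamma)
\]
for all but at most one value of the genus of $\Gamma$. Taking the product with $\Gamma$ preserves irreducibility and normality. So for each $p$ it suffices to treat the smallest admissible $q$.

In case (3), these positions are $(0,4)$, $(1,4)$ and $(p,p+2)$ with $p\geq2$. They are covered by Propositions~\ref{prop:row-normal} and~\ref{prop:normal}. Case (2) requires in addition $(0,3)$ and $(1,3)$, which are covered by Proposition~\ref{prop:row-irr}. Case (1) further requires $(p,p+1)$ with $p\geq2$, which is Proposition~\ref{prop:reducible}.

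In each of the resulting examples, either $\Q_X[\dim X]$ is perverse, or $p\leq1$ and $\Q_X\in\pD^{\geq q-1}$. By Lemma~\ref{lem:pages}, $\rho^r_{p,q}=\rho_{p,q}$ for all $r\geq2$.
\end{proof}

\begin{cor}\label{cor:homology}
The dimension of $H_k^{\dR}(\hat X)$ is independent of the embedding if $k\leq2$, and also if $k=3$ and $X$ is normal. It depends on the embedding for some irreducible $X$ if $k\geq3$, and for some normal $X$ if $k\geq4$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:formula}, this dimension depends on $\ell$ only through its ranks on $H^{k-3}(X)$ and $H^{k-2}(X)$. The rank on $H^0(X)$ is the number of connected components of positive dimension. Let $X$ be normal. If $n\leq1$, the rank on $H^1(X)$ is zero. If $n\geq2$, then $\ell$ is injective on $H^1(X)$, since this group embeds into $\IH^1(X)$ by \eqref{eq:R}. This proves the first statement.

If $\Q_X\in\pD^{\geq k-1}$, then $\dim H_k^{\dR}(\hat X)=\rho_{0,k}(\hat X)$ by Proposition~\ref{prop:formula}. So Propositions~\ref{prop:row-irr} and~\ref{prop:row-normal} give the required examples for $k=3$ and $k=4$. The second formula of Lemma~\ref{lem:product} gives them for all larger $k$.
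\end{proof}

Theorem~\ref{thm:main} is the combination of Corollary~\ref{cor:threefold}, Theorems~\ref{thm:intrinsic} and~\ref{thm:dependent}, and Corollary~\ref{cor:homology}.

\begin{rem}
The independence statements of Theorem~\ref{thm:intrinsic} concern the second page of \eqref{eq:CdR}. A number that is intrinsic there may be joined by a differential to one that is not. This happens for $\rho_{q-1,q}$ on irreducible varieties when $q\geq3$, and we do not decide whether $\rho^r_{q-1,q}$ is intrinsic on this class for $r\geq3$.\hfill$\diamondsuit$
\end{rem}

\end{document}
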